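\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Ad}{\mathrm{Ad}^2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the twisted Motohashi identity]{A short proof of Motohashi's identity with non-archimedean test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomer, Humphries, Khan and Milinovich expressed the fourth moment of Dirichlet $L$-functions modulo a prime, twisted by $\chi(a)\overline{\chi}(b)$, as a cubic moment of automorphic $L$-functions of level $ab$. We give a short proof of their theorem. It uses neither Poisson summation nor additive reciprocity, and one local computation covers the Maa{\ss}, holomorphic and Eisenstein spectra. The spectral weights appear as finite Euler products, from which the required bounds can be read off.
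\end{abstract}

\maketitle

\section{Introduction}

\subsection{A reciprocity formula}
Motohashi's identity \cite[Theorem 4.2]{Mo1} converts a smoothly weighted fourth moment of the Riemann zeta function into a sum of $L(1/2,\psi)^3$ over the spectrum of $\mathrm{SL}_2(\mathbb{Z})$. Young \cite{Yo1} found an approximate analogue for Dirichlet $L$-functions to a prime modulus $q$. Blomer, Humphries, Khan and Milinovich \cite[Theorem 1]{BHKM} then obtained an exact formula that admits a weight $\chi(a)\overline{\chi}(b)$, with bounds uniform in $a$, $b$ and $q$.

Their proof is designed to avoid the shifted convolution problem attached to $an\equiv br \pmod q$. It applies Poisson summation, additive reciprocity, Poisson summation again and Vorono\u{\i} summation, and carries an auxiliary term along in parallel. The resulting Kloosterman sums are rearranged to fit the Kuznetsov formula at the cusp $\infty$. The spectral weights emerge as nested divisor sums, and bounding them takes one cancellation argument for cusp forms and another for Eisenstein series.

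Other proofs of identities of this type are representation-theoretic; see Michel and Venkatesh \cite[Section 4.5]{MV}, Nelson \cite{Ne}, Wu \cite{Wu}, and Blomer, Jana and Nelson \cite{BJN}, as well as Kwan \cite{Kw} and Yang \cite{Ya}, who work on $\mathrm{GL}(3)$. These methods reach further than ours. They require, however, an analysis of local integrals and, for the fourth moment, of divergent or degenerate periods.

We return to the shifted convolution problem and show that the twist costs very little once the Atkin--Lehner involutions are diagonalized. To state the result, let $q$ be prime, let $a,b$ be squarefree with $(a,b)=(ab,q)=1$, and for $s,u,v\in\mathbb{C}$ put
\[
N=ab,\qquad \alpha=\frac{s+u-1+2v}{2},\qquad \beta=\frac{1-s+u}{2}.
\]
Fix a Hecke eigenform $f$ for $\mathrm{SL}_2(\mathbb{Z})$ with eigenvalues $\lambda(n)\ll n^{\theta+\varepsilon}$, where $0\le\theta\le 7/64$. It may be a holomorphic or Maa{\ss} cusp form, or the Eisenstein series with $\lambda=\sigma_0$; here $\sigma_w(n)=\sum_{d\mid n}d^w$. We call a function \emph{rapidly decaying} if it is $O((1+|\Im z|)^{-B})$ for every $B$ in every vertical strip of finite width. For an entire, rapidly decaying $F$ let
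\begin{align*}
\mathcal{T}&=\sum_{\substack{\chi \bmod q\\ \chi\text{ primitive}}}\chi(a)\overline{\chi}(b)\int_{(0)}L(s+z,\chi)L(u+z,\chi)L(v-z,f\times\overline{\chi})F(z)\,\frac{dz}{2\pi i},\\
\mathcal{T}^{\mathrm{triv}}&=\int_{(0)}\zeta(s+z)\zeta(u+z)L(v-z,f)P_q(z)F(z)\,\frac{dz}{2\pi i}.
\end{align*}
The correction polynomial is\footnote{Multiplying out gives the polynomial of \cite[(3.2)]{BHKM}, with $q-1$ in place of a factor $q$. That factor is the number of characters modulo $q$, which appears as $q$ in the orthogonality relation in \cite[Section 3.1]{BHKM}; we have corrected this slip.}
\begin{equation}\label{defP}
P_q(z)=XY+(q-1)\big((1-X)(1-Y)+C\big),
\end{equation}
where
\begin{gather*}
X=(1-q^{-s-z})(1-q^{-u-z}),\qquad Y=1-\lambda(q)q^{z-v}+q^{2z-2v},\\
C=q^{-2\alpha}-\lambda(q)q^{-\alpha-\beta}.
\end{gather*}
Thus $P_q(z)\ll 1+|\lambda(q)|$ when $\Re s,\Re u,\Re v\ge 1/2$ and $\Re z=0$.

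On the spectral side, $\psi$ denotes a newform of level $A\mid N$ with trivial nebentypus, Hecke eigenvalues $\lambda_\psi(n)$ and spectral parameter $t_\psi$. We put $t_\psi=i(k-1)/2$ if $\psi$ is holomorphic of weight $k$. We count $E_t=E(\cdot,1/2+it)$ as an even newform of level $1$, with $\lambda_{E_t}(n)=n^{it}\sigma_{-2it}(n)$ and the convention $L(1,\Ad E_t)=\zeta(1+2it)\zeta(1-2it)$. With the abbreviation
\[
\int g(\psi)\,d\psi=\sum_{A\mid N}\ \sum_{\substack{\psi\text{ cuspidal, new of level }A\\ \text{(Maa{\ss} or holomorphic)}}}g(\psi)+\int_{\mathbb{R}}g(E_t)\,\frac{dt}{2\pi},
\]
the dual moment is
\[
\mathcal{M}=\int\Theta(\psi)\frac{L(\alpha,\psi)L(\beta,f\times\psi)}{L(1,\Ad\psi)}\,d\psi .
\]
Its weight is given on all three parts of the spectrum by
\begin{equation}\label{defTheta}
\begin{split}
\Theta(\psi)={}&(q-1)\,\frac{\lambda_\psi(q)-\lambda(q)q^{-\beta}}{q^{\alpha}}\cdot\frac{a^{2\beta-1}b^{\alpha+1/2}}{A}\,\mathcal{H}(\psi)\\
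&\times\sum_{\kappa}\kappa(b)\prod_{p\mid N/A}\frac{(1+\kappa(p)p^{1/2-\alpha})(1+\kappa(p)\lambda(p)p^{1/2-\beta}+p^{1-2\beta})}{2(p+1+\kappa(p)p^{1/2}\lambda_\psi(p))}.
\end{split}
\end{equation}
Here $\mathcal{H}(\psi)$ is the Mellin--Barnes integral \eqref{defH}. Throughout, $\kappa$ runs over the multiplicative functions from the divisors of $N$ to $\{\pm1\}$ with $\kappa(p)=-p^{1/2}\lambda_\psi(p)$ for $p\mid A$.

\begin{theorem}\label{thm1}
Let $q,a,b,f$ be as above, and let $1/4<\Re\alpha,\Re\beta<1$. Let $F$ be entire, rapidly decaying and divisible by $(z+s-1)(z+u-1)(z-v+1)^2$. Then
\begin{equation}\label{formula}
\mathcal{T}+\mathcal{T}^{\mathrm{triv}}=\mathcal{P}+\mathcal{M},
\end{equation}
where $\mathcal{P}$ is the sum of the terms \eqref{P1}, \eqref{P2} and \eqref{P3}, whose singularities cancel. If $\Re s=\Re u=\Re v=1/2$ and $a\asymp b$, then for all $\varepsilon,B>0$,
\begin{align}
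\Theta(\psi)&\ll q^{1/2}(1+|\lambda_\psi(q)|)\,A^{-1/2}(N/A)^{\theta-1/2}N^{\varepsilon}(1+|t_\psi|)^{-B},\label{boundTheta}\\
\mathcal{P}&\ll qN^{\theta-1/2}(qN)^{\varepsilon}.\label{boundP}
\end{align}
The implied constants depend only on $s,u,v,f,F,\varepsilon,B$ and those in $a\asymp b$.
\end{theorem}

This is \cite[Theorem 1]{BHKM}, with new explicit expressions for $\Theta$ and $\mathcal{P}$. The range there, $1/2\le\Re s,\Re u,\Re v<3/4$ with $\Re s\le\Re u$, gives $1/2\le\Re\alpha,\Re\beta<1$. The estimate \eqref{boundTheta} with $B=30$ implies all three bounds for the spectral weights in \cite[Section 1.1]{BHKM}: use Deligne's bound for holomorphic $\psi$, and take $A=1$ for Eisenstein series. We do not need $F$ to be even or to vanish at $j-s$ for $2\le j\le 50$.

\subsection{Heuristics}
The following picture explains \eqref{defTheta}, although the proof does not rely on it. Orthogonality leads to the sums
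\[
\sum_{an-br=h}\sigma_{s-u}(n)\lambda(r),\qquad q\mid h .
\]
These resemble Fourier coefficients of $E(az)\overline{f(bz)}$, with $E$ an Eisenstein series. This product has level $N$, and the condition $q\mid h$ merely alters one Euler factor. The Atkin--Lehner involution $W_b$ turns the product into $E(Nz)\overline{f(z)}$. In a basis of Atkin--Lehner eigenforms, the factorization $N=ab$ should therefore enter the arithmetic only through a sign. This sign is $\kappa(b)$.

In the proof we expand the divisor function, together with the condition $a\mid br+h$, in Ramanujan sums. After one Vorono\u{\i} summation, the moduli $c$ with a given value of $(c,N)$ make up exactly the geometric side of one Kuznetsov formula for $\Gamma_0(N)$, and each cusp occurs once. No coprimality condition has to be removed, and the sum over the cusps collapses by the Hecke recursion \eqref{hecke}.

The individual tools are known. The sequence of Ramanujan expansion, Vorono\u{\i} summation and Kuznetsov formula is Motohashi's \cite[Chapter 4]{Mo1}, and it underlies \cite{Yo1}. The closest precedent with a twist is Motohashi's paper \cite{Mo2} on the zeta function, which reaches Kloosterman sums at Atkin--Lehner cusps by way of Hurwitz zeta functions; see also \cite{KY,Za}. The Atkin--Lehner basis is taken from Petrow and Young \cite[Section 2]{PY}, who note its earlier use by Choie and Kohnen. Its Eisenstein analogue is in \cite{Yo2}. Our contribution is to combine these tools so that the sum over the cusps is evaluated in closed form for the whole spectrum at once.

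\section{Preliminaries}

\subsection{Hecke theory}\label{secHecke}
The eigenvalues $\lambda_\psi(n)$ are real and multiplicative. We have $\lambda_\psi(n)\ll n^{7/64+\varepsilon}$ and $|\lambda_\psi(p)|\le p^{7/64}+p^{-7/64}$, and $|\Im t_\psi|\le 7/64$ for Maa{\ss} forms \cite[Appendix 2]{Ki}. In particular,
\begin{equation}\label{lower}
p+1\pm p^{1/2}\lambda_\psi(p)\gg p .
\end{equation}
If $p\mid A$, then $\lambda_\psi(pn)=\lambda_\psi(p)\lambda_\psi(n)$, and $-p^{1/2}\lambda_\psi(p)\in\{\pm1\}$ is the Atkin--Lehner eigenvalue of $\psi$ at $p$. Writing $\zeta^{(A)}$ for $\zeta$ without its Euler factors at $p\mid A$, we have
\[
L(w,f\times\psi)=\zeta^{(A)}(2w)\sum_n\frac{\lambda(n)\lambda_\psi(n)}{n^w}.
\]
For cuspidal $\psi$ we also have $L(w,\Ad\psi)=\zeta^{(A)}(2w)\sum_n\lambda_\psi(n^2)n^{-w}$. In this case $L(w,\psi)$ and $L(w,f\times\psi)$ are entire, apart from a pole of the latter at $w=1$ if $\psi=f$. For fixed $N$, these functions (locally uniformly in $w$), the weights $1/L(1,\Ad\psi)$ \cite{HL} and the counting function of the cusp forms all grow at most polynomially in $|t_\psi|$.

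For $p\nmid A$ put $R_{ij}=\sum_{n\ge0}\lambda(p^{n+i})\lambda_\psi(p^{n+j})x^n$. The recursion $\lambda(p^{n+1})+\lambda(p^{n-1})=\lambda(p)\lambda(p^n)$ and its analogue for $\psi$ give
\begin{equation}\label{hecke}
R_{10}+xR_{01}=\lambda(p)R_{00},\qquad R_{01}+xR_{10}=\lambda_\psi(p)R_{00}.
\end{equation}

\subsection{Integral transforms}
For a Maa{\ss} form or Eisenstein series $\psi$ of parity $\epsilon_\psi$, let
\[
G^{\pm}_\psi(w)=2(2\pi)^{-2w}\Gamma(w+it_\psi)\Gamma(w-it_\psi)\times\begin{cases}\cos(\pi w)&\text{for the sign }+,\\ \epsilon_\psi\cosh(\pi t_\psi)&\text{for the sign }-.\end{cases}
\]
For a holomorphic form of weight $k$, let
\[
G^+_\psi(w)=i^k(2\pi)^{1-2w}\frac{\Gamma(w+\frac{k-1}{2})}{\Gamma(1-w+\frac{k-1}{2})},\qquad G^-_\psi(w)=0.
\]
These functions grow at most polynomially in vertical strips. Since $\mathrm{SL}_2(\mathbb{Z})$ has no exceptional eigenvalues, $G_f^\pm$ is holomorphic in $\Re w>0$. Put
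\[
\mathscr{L}^\pm\Psi(\psi)=\frac12\int_{(1/4)}\Psi(w)G_\psi^\pm(w)\,\frac{dw}{2\pi i}.
\]

\begin{lemma}\label{decay}
If $\Psi$ is holomorphic and rapidly decaying in $\Re w\le 1/4$, then $\mathscr{L}^\pm\Psi(\psi)\ll(1+|t_\psi|)^{-B}$ for every $B$. The implied constant depends only on $B$ and the decay bounds for $\Psi$.
\end{lemma}

\begin{proof}
Stirling's formula gives $G^\pm_\psi(w)\ll1$ on $\Re w=1/4$, uniformly in $\psi$. This settles $B=0$. In all cases $4\pi^2G_\psi^\pm(w+1)=\mp(w^2+t_\psi^2)G_\psi^\pm(w)$, and $G_\psi^\pm$ has no poles in $\Re w\ge1/4$. Moving a contour by one unit, we obtain
\[
t_\psi^2\,\mathscr{L}^\pm\Psi(\psi)=\mathscr{L}^\pm\Psi_1(\psi),\qquad \Psi_1(w)=\mp4\pi^2\Psi(w-1)-w^2\Psi(w).
\]
As $\Psi_1$ satisfies the same hypotheses as $\Psi$, we may iterate.
\end{proof}

\subsection{Functional equation for additive twists}
For $(\xi,c)=1$, the series $D(w,\xi/c)=\sum_r\lambda(r)e(r\xi/c)r^{-w}$ converges absolutely in $\Re w>1$. It continues meromorphically, with polynomial growth in vertical strips, and
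\begin{equation}\label{vor}
D(w,\xi/c)=c^{1-2w}\sum_{\pm}G_f^\pm(1-w)D(1-w,\mp\overline{\xi}/c).
\end{equation}
Moreover,
\begin{equation}\label{pole}
D(w,\xi/c)-c^{1-2w}L(w,f)\quad\text{is entire.}
\end{equation}
This is the Vorono\u{\i} formula in level one; see \cite[Section 2.4]{HM} and \cite[Lemma 3.7]{Mo1}. For $\lambda=\sigma_0$, \eqref{pole} restates that the polar part at $w=1$ is $c^{-1}\big((w-1)^{-2}+2(\gamma-\log c)(w-1)^{-1}\big)$.

\subsection{Fourier coefficients}\label{secFourier}
We write the non-constant part of the expansion at $\infty$ of a form $\phi$ as
\[
(2y\cosh\pi t_\phi)^{1/2}\sum_{n\ne0}\rho_\phi(n)K_{it_\phi}(2\pi|n|y)e(nx)
\]
in weight zero, and as $(2\pi^2/\Gamma(k))^{1/2}\sum_{n>0}\rho_\phi(n)(4\pi n)^{(k-1)/2}e(nz)$ in weight $k$. Inner products are taken with respect to $y^{k-2}dx\,dy$. By the Rankin--Selberg method (cf.\ \cite[Lemma 2.5]{ILS}), a cuspidal newform of norm one on $\Gamma_0(A)\backslash\mathbb{H}$ has $|\rho_\psi(1)|^2=1/(A\,L(1,\Ad\psi))$. The Fourier expansion of $E_t$ gives $|\rho_{E_t}(1)|^2=2/L(1,\Ad E_t)$.

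The Atkin--Lehner operators $W_d$, $d\mid N$, are commuting unitary involutions in level $N$. For $d\mid N/A$ we have $(\psi|W_d)(z)=d^{k/2}\psi(dz)$, with $k=0$ in the non-holomorphic case. Hence $\psi_\kappa=\sum_{d\mid N/A}\kappa(d)\,\psi|W_d$ satisfies $\psi_\kappa|W_d=\kappa(d)\psi_\kappa$ for all $d\mid N$. For $n\geq 1$ its coefficients are $\rho_\psi(1)\lambda_{\psi,\kappa}(n)$, where
\begin{equation}\label{coeff}
\lambda_{\psi,\kappa}(n)=\sum_{d\mid(n,N/A)}\kappa(d)d^{1/2}\lambda_\psi(n/d).
\end{equation}

For cuspidal $\psi$, the $\psi_\kappa$ span the oldclass of $\psi$, and they are orthogonal because their eigenvalues differ. For $d\mid N/A$, the trace of $\psi|W_d$ from level $Ad$ to level $A$ is $d^{1/2}\lambda_\psi(d)\psi$. So in level $N$ we have $\langle\psi|W_d,\psi\rangle=d^{1/2}\lambda_\psi(d)\sigma_1(N/(Ad))$, and $\|\psi_\kappa\|^2$ equals
\[
\nu(\psi,\kappa)=\prod_{p\mid N/A}2\big(p+1+\kappa(p)p^{1/2}\lambda_\psi(p)\big).
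\]

The same normalization serves the continuous spectrum. As $N$ is squarefree, the Eisenstein series of $\Gamma_0(N)$ at $1/2+it$ are the $E_\infty|W_d$ with $d\mid N$. They may be replaced by the combinations $\sigma_0(N)^{-1/2}\sum_d\kappa(d)E_\infty|W_d$, since this change of basis is unitary. The cusp $W_d\infty$ has width $d$, so $E_t=\sum_{d\mid N}d^{1/2+it}E_\infty|W_d$. For $\psi=E_t$ this gives
\[
\psi_\kappa=\prod_{p\mid N}(1+\kappa(p)p^{1/2+it})\sum_{d\mid N}\kappa(d)E_\infty|W_d .
\]
Since $|1+\kappa(p)p^{1/2+it}|^2=p+1+\kappa(p)p^{1/2}\lambda_\psi(p)$, the new basis is again $\nu(\psi,\kappa)^{-1/2}\psi_\kappa$, up to scalars of modulus one.

\subsection{The Kuznetsov formula}
In weight zero let
\[
\mathcal{J}_\phi^+(x)=\frac{\pi i\,(J_{2it_\phi}-J_{-2it_\phi})(4\pi x)}{\sinh\pi t_\phi},\qquad \mathcal{J}_\phi^-(x)=4\cosh(\pi t_\phi)K_{2it_\phi}(4\pi x),
\]
and in weight $k$ let $\mathcal{J}^+_\phi(x)=2\pi i^kJ_{k-1}(4\pi x)$ and $\mathcal{J}_\phi^-=0$. Let $m,n\ge1$ and $d\mid N$, and let $g$ be smooth with $x^jg^{(j)}(x)\ll_j\min(x^{10},x^{-10})$. The Kuznetsov formula for the cusps $\infty$ and $W_d\infty$ states that
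\begin{equation}\label{kuz}
\begin{split}
&\sum_{(c,N)=N/d}\frac{S(m,\pm\overline{d}n,c)}{c\sqrt d}\,g\Big(\frac{\sqrt{mn}}{c\sqrt d}\Big)\\
&\qquad\qquad=\sum_\phi\overline{\rho_\phi(m)}\rho_{\phi|W_d}(\pm n)\int_0^\infty\mathcal{J}_\phi^\pm(x)g(x)\,\frac{dx}{x}.
\end{split}
\end{equation}
Here $\phi$ runs over orthonormal bases of the Maa{\ss} and holomorphic cusp forms of level $N$, and over the Eisenstein series of all cusps, integrated over $t\in\mathbb{R}$ against $dt/4\pi$. See \cite[Theorem 1]{DI} and \cite[Chapter 9]{Iw} for the formula, and \cite[Section 2.3]{KY} for the Kloosterman sums of this pair of cusps.

\begin{lemma}\label{newkuz}
If $\Psi$ is holomorphic and rapidly decaying in $\Re w\le5$, then
\[
\mathcal{K}_d^\pm(m,n;\Psi):=\sum_{(c,N)=N/d}\frac{S(m,\pm\overline{d}n,c)}{c\sqrt d}\int_{(5)}\Psi(w)\Big(\frac{mn}{c^2d}\Big)^{w}\frac{dw}{2\pi i}
\]
is equal to
\[
\int\sum_\kappa\frac{\kappa(d)\lambda_{\psi,\kappa}(m)\lambda_{\psi,\kappa}(n)}{A\,\nu(\psi,\kappa)L(1,\Ad\psi)}\,\mathscr{L}^\pm\Psi(\psi)\,d\psi .
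\]
\end{lemma}

\begin{proof}
Apply \eqref{kuz} to $g(x)=\int_{(5)}\Psi(w)x^{2w}\,dw/2\pi i$, using the basis of Section \ref{secFourier}. Move the contour to $\Re w=1/5$. There $\int_0^\infty\mathcal{J}_\psi^\pm(x)x^{2w-1}dx$ converges absolutely. By \cite[6.561.14, 6.561.16]{GR} it equals $\frac12G_\psi^\pm(w)$ without the factor $\epsilon_\psi$, and that factor is supplied by $\rho_{\psi_\kappa}(-n)=\epsilon_\psi\rho_{\psi_\kappa}(n)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{The set-up}
Write $F(z)=(z+s-1)(z+u-1)(z-v+1)^2F_0(z)$. We keep $F_0$ fixed and let $s,u,v$ vary, so that $\mathcal{T}+\mathcal{T}^{\mathrm{triv}}$ is entire in $(s,u,v)$. Define
\[
V(x)=\int_{(0)}F(z)\Big(\frac{bx}{a}\Big)^{-s-z}\frac{dz}{2\pi i}\quad(x>0),\qquad V(x)=0\quad(x\le0).
\]
Contour shifts show that $V$ is a Schwartz function on $\mathbb{R}$. For $\Re z>0$ let
\[
\Phi^\pm(z)=\int_0^\infty V(1\pm x)x^{z-1}\,dx .
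\]
By repeated integration by parts, $z\Phi^\pm(z)$ extends to a holomorphic, rapidly decaying function on $\Re z\geq-1/2$. It is holomorphic in $(s,u,v)$, and its bounds are locally uniform in these variables and uniform for $a\asymp b$. For signs $\eta_1,\eta_2$ and $\Re\alpha,\Re\beta>1/4$ we put
\begin{equation}\label{defH}
\Psi_{\eta_1,\eta_2}(w)=\Phi^{\eta_1}(\alpha-w)G_f^{\eta_2}(\beta-w),\qquad
\mathcal{H}(\psi)=\sum_{\eta_1,\eta_2}\mathscr{L}^{-\eta_1\eta_2}\Psi_{\eta_1,\eta_2}(\psi).
\end{equation}
The function $\Psi_{\eta_1,\eta_2}$ is holomorphic in $\Re w<\min(\Re\alpha,\Re\beta)$. Lemma \ref{decay} therefore gives, with the same uniformity,
\begin{equation}\label{boundH}
\mathcal{H}(\psi)\ll_B(1+|t_\psi|)^{-B}.
\end{equation}

Until Section \ref{secCont} we assume
\begin{equation}\label{range}
\Re s>2,\qquad\Re v>2,\qquad\Re\beta>6 .
\end{equation}
Since $s+v=1+\alpha-\beta$, this implies $\Re\alpha>\Re\beta+3$. By orthogonality,
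\[
\sum_{\chi\text{ primitive}}\chi(an)\overline{\chi}(br)=(q-1)\big(\mathbf{1}_{q\mid an-br}-\mathbf{1}_{q\mid n}\mathbf{1}_{q\mid r}\big)-\mathbf{1}_{q\nmid n}\mathbf{1}_{q\nmid r}.
\]
The condition $q\nmid n$ multiplies $\sum_n\sigma_{s-u}(n)n^{-s-z}=\zeta(s+z)\zeta(u+z)$ by $X$, and $q\nmid r$ multiplies $\sum_r\lambda(r)r^{z-v}$ by $Y$. Opening the Dirichlet series and using \eqref{defP}, we find
\begin{equation}\label{start}
\mathcal{T}+\mathcal{T}^{\mathrm{triv}}=\sum_{n,r\geq 1}\omega(an-br)\frac{\sigma_{1-2\beta}(n)\lambda(r)}{r^{s+v}}V\Big(\frac{an}{br}\Big),
\end{equation}
where $\omega(h)=(q-1)(\mathbf{1}_{q\mid h}+C)$.

The diagonal terms have $n=bm$ and $r=am$. Solving \eqref{hecke} for $R_{10}$ and $R_{01}$, with $\psi=E_t$, $it=\beta-1/2$ and $x=p^{-\alpha-1/2}$, shows that they contribute
\begin{equation}\label{P1}
\begin{split}
\mathcal{P}^{(1)}={}&\frac{\omega(0)V(1)}{a^{s+v}}\,\frac{L(s+v,f)L(u+v,f)}{\zeta^{(N)}(1+2\alpha)}\\
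&\times\prod_{p\mid a}\big(\lambda(p)-p^{-s-v}-p^{-u-v}\big)\prod_{p\mid b}\big(1+p^{s-u}-\lambda(p)p^{-u-v}\big).
\end{split}
\end{equation}

\subsection{Vorono\u{\i} summation}
In the other terms of \eqref{start}, write $an=br+\eta_1h$ with $h\ge1$. For $m\geq 1$ we have the Ramanujan expansion
\begin{equation}\label{ram}
\begin{split}
\mathbf{1}_{a\mid m}\,\sigma_{1-2\beta}(m/a)&=\sum_{j\ge1}\frac{j^{1-2\beta}}{aj}\sum_{c\mid aj}S(m,0,c)\\
&=\frac{\zeta(2\beta)}{a}\sum_{c\ge1}\frac{(a,c)^{2\beta}}{c^{2\beta}}S(m,0,c).
\end{split}
\end{equation}
Insert this with $m=br+\eta_1h$. The terms with $m\le0$ may be included, since $V$ vanishes on them. Mellin inversion of $V(1+\eta_1h/(br))$ turns the off-diagonal part into
\begin{equation}\label{off}
\begin{split}
\frac{\zeta(2\beta)}{a}\sum_{\eta_1}\sum_{h,c}&\,\omega(h)\frac{(a,c)^{2\beta}}{c^{2\beta}}\sideset{}{^*}\sum_{\xi\bmod c}e\Big(\frac{\eta_1h\xi}{c}\Big)\\
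&\times\int_{(\Re\alpha-2)}\Phi^{\eta_1}(\alpha-w)\Big(\frac bh\Big)^{\alpha-w}D\Big(1-\beta+w,\frac{b\xi}{c}\Big)\frac{dw}{2\pi i}.
\end{split}
\end{equation}
Everything converges absolutely by \eqref{range}.

Given $c$, write $a=a_1a_2$ and $b=b_1b_2$ with $a_1=(a,c)$ and $b_1=(b,c)$, and put
\[
d=a_2b_2=N/(c,N),\qquad \ell=a_2b_1 .
\]
The map $d\mapsto\ell$ permutes the divisors of $N$, and $\kappa(d)=\kappa(b)\kappa(\ell)$. Since $N$ is squarefree, $(d,c)=1$, and $b\xi/c=b_2\xi/(c/b_1)$ in lowest terms.

In each integral in \eqref{off} we move the contour to $\Re w=5$, passing at most a pole at $w=\beta$. On the new line we apply \eqref{vor}, with sign $\eta_2$, and open the dual series as a sum over $r$. The sums over $h,c,r$ converge absolutely there. The $\xi$-sum becomes
\[
S(\eta_1h,-\eta_2\overline{b_2}b_1r,c)=S(h,-\eta_1\eta_2\overline{d}\ell r,c).
\]
Moreover, the relations $a_1/b_1=a/\ell$ and $b_1^2=b\ell/d$ give
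\[
\frac{a_1^{2\beta}b^{\alpha-w}}{a\,c^{2\beta}}\Big(\frac{c}{b_1}\Big)^{2\beta-1-2w}=a^{2\beta-1}b^{\alpha+1/2}\,\frac{\ell^{1/2-2\beta}}{c\sqrt d}\Big(\frac{\ell}{c^2d}\Big)^w .
\]
Grouping the moduli $c$ according to $d$, we see that the shifted integrals sum to
\begin{equation}\label{klo}
\zeta(2\beta)a^{2\beta-1}b^{\alpha+1/2}\sum_{\eta_1,\eta_2}\sum_{\ell\mid N}\ell^{1/2-2\beta}\sum_{h,r}\frac{\omega(h)\lambda(r)}{h^\alpha r^\beta}\,\mathcal{K}_d^{-\eta_1\eta_2}(h,\ell r;\Psi_{\eta_1,\eta_2}).
\end{equation}

By \eqref{pole}, the residues sum to
\begin{equation}\label{P2}
\mathcal{P}^{(2)}=\zeta(2\beta)\Res_{w=\beta}\sum_\pm\Phi^\pm(\alpha-w)\frac{b^{\alpha-w}}{a}L(1-\beta+w,f)Z(w),
\end{equation}
which is zero for cuspidal $f$. Here, with $\delta(c)=(a,c)^{2\beta}(b,c)^{1-2\beta+2w}$,
\begin{align*}
Z(w)&=\sum_{h,c}\frac{\omega(h)\delta(c)S(h,0,c)}{h^{\alpha-w}c^{1+2w}}\\
&=(q-1)\frac{q^w+q^{-w}-\lambda(q)q^{-\beta}}{q^\alpha}\,\frac{\zeta(\alpha-w)\zeta(\alpha+w)}{\zeta^{(N)}(1+2w)}\\
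&\qquad\times\prod_{p\mid N}\big(1-p^{-\alpha-w}+\delta(p)(p^{-\alpha-w}-p^{-1-2w})\big).
\end{align*}
Indeed, the series converges absolutely near $w=\beta$. Without $\omega$ and $\delta$ it is the Euler product $\zeta(\alpha-w)\zeta(\alpha+w)/\zeta(1+2w)$, by \eqref{ram} with $a=1$. The condition $p\nmid c$ multiplies this by $(1-p^{-\alpha-w})/(1-p^{-1-2w})$, and $q\nmid h$ multiplies it by $(1-q^{w-\alpha})(1-q^{-w-\alpha})$.

\subsection{Application of the Kuznetsov formula}
Apply Lemma \ref{newkuz} to \eqref{klo}. By Lemma \ref{decay} and Section \ref{secHecke}, the sums over $h$ and $r$ may be taken inside the spectral sum. It remains to evaluate two Dirichlet series.

The condition $q\mid h$ multiplies $\sum_h\lambda_{\psi,\kappa}(h)h^{-\alpha}$ by $\lambda_\psi(q)q^{-\alpha}-q^{-2\alpha}$. Hence \eqref{coeff} and the definition of $C$ give
\begin{equation}\label{hsum}
\sum_h\frac{\omega(h)\lambda_{\psi,\kappa}(h)}{h^\alpha}=(q-1)\frac{\lambda_\psi(q)-\lambda(q)q^{-\beta}}{q^\alpha}L(\alpha,\psi)\prod_{p\mid N/A}(1+\kappa(p)p^{1/2-\alpha}).
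\end{equation}
After extracting $\kappa(b)$ from $\kappa(d)=\kappa(b)\kappa(\ell)$, we are left with
\begin{equation}\label{rsum}
\begin{split}
&\zeta(2\beta)\sum_{\ell\mid N}\kappa(\ell)\ell^{1/2-2\beta}\sum_r\frac{\lambda(r)\lambda_{\psi,\kappa}(\ell r)}{r^\beta}\\
&\qquad\qquad=L(\beta,f\times\psi)\prod_{p\mid N/A}\big(1+\kappa(p)\lambda(p)p^{1/2-\beta}+p^{1-2\beta}\big).
\end{split}
\end{equation}
To prove \eqref{rsum}, compare Euler factors at $p\mid N$, with $x=p^{-\beta}$ and $y=\kappa(p)p^{1/2}$. If $p\mid A$, the $\ell$-sum contributes $1+yx^2\lambda_\psi(p)=1-x^2$, which converts $\zeta(2\beta)$ into $\zeta^{(A)}(2\beta)$. If $p\mid N/A$, the local factor of the double sum is
\[
(R_{00}+yxR_{10})+yx^2(R_{01}+yR_{00})=(1+\lambda(p)yx+y^2x^2)R_{00}
\]
by \eqref{hecke}, as required.

By \eqref{hsum}, \eqref{rsum} and \eqref{defH}, the expression \eqref{klo} is $\mathcal{M}$, with the weight \eqref{defTheta}. In the range \eqref{range} we have thus proved
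\begin{equation}\label{initial}
\mathcal{T}+\mathcal{T}^{\mathrm{triv}}=\mathcal{P}^{(1)}+\mathcal{P}^{(2)}+\mathcal{M}.
\end{equation}

\subsection{Analytic continuation}\label{secCont}
We use $(s,\alpha,\beta)$ as coordinates. The terms $\mathcal{P}^{(1)}$ and $\mathcal{P}^{(2)}$ are meromorphic everywhere, since integration by parts continues $\Phi^\pm$ meromorphically to $\mathbb{C}$. By \eqref{boundH} and Section \ref{secHecke}, the cuspidal part of $\mathcal{M}$ is holomorphic in $\Re\alpha,\Re\beta>1/4$, apart from a possible pole at $\beta=1$.

With $\tau=it$, the Eisenstein part is $\int_{(0)}\mathcal{E}(\tau)\,d\tau/2\pi i$, where
\[
\mathcal{E}(\tau)=\Theta(E_t)\prod_\pm\frac{\zeta(\alpha\pm\tau)L(\beta\pm\tau,f)}{\zeta(1\pm2\tau)}.
\]
This integral is holomorphic in $\Re\alpha,\Re\beta>1/4$ away from the walls $\Re\alpha=1$ and $\Re\beta=1$. By \eqref{defH}, $\mathcal{H}(E_t)$ is even and holomorphic in $|\Re\tau|<1/4$. For $0<\Re\tau<1/4$, moving its contour past $w=\tau$ gives
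\begin{equation}\label{contH}
\begin{split}
\mathcal{H}(E_t)=\sum_{\eta_1,\eta_2}\Big(&(2\pi)^{-2\tau}\Gamma(2\tau)\cos(\pi\tau)\Psi_{\eta_1,\eta_2}(\tau)\\
&+\frac12\int_{(0)}\Psi_{\eta_1,\eta_2}(w)G_{E_t}^{-\eta_1\eta_2}(w)\,\frac{dw}{2\pi i}\Big).
\end{split}
\end{equation}
The last integral is holomorphic in $0<\Re\tau<1$. So $\mathcal{E}$ extends to an even meromorphic function on $|\Re\tau|<1$.

We cross the wall $\Re\beta=1$ first, at a point with $\Re\alpha>1$ and $\beta\neq1$. To do so, indent the contour slightly to the right of $\tau=1-\beta$ and to the left of $\tau=\beta-1$. This meets no other singularity, because $\zeta$ has no zeros on the line $\Re w=1$. Once $\Re\beta<1$, straighten the contour again. By evenness this adds $2\Res_{\tau=1-\beta}\mathcal{E}(\tau)$. Then cross $\Re\alpha=1$ in the same way, at a generic point. Altogether the Eisenstein part acquires the term
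\begin{equation}\label{P3}
\mathcal{P}^{(3)}=2\Res_{\tau=1-\alpha}\mathcal{E}(\tau)+2\Res_{\tau=1-\beta}\mathcal{E}(\tau).
\end{equation}
The residues are taken at generic $(s,u,v)$ and define meromorphic functions. The second is zero for cuspidal $f$.

Thus \eqref{initial} continues to \eqref{formula} in $1/4<\Re\alpha,\Re\beta<1$, with $\mathcal{P}=\mathcal{P}^{(1)}+\mathcal{P}^{(2)}+\mathcal{P}^{(3)}$. All other terms of \eqref{formula} are holomorphic in this region, and hence so is $\mathcal{P}$.

\subsection{Bounds for the weights and the polar terms}
Let $a\asymp b$, and fix a point $\mathbf{s}_0$ with $\Re s=\Re u=\Re v=1/2$. There $\Re\alpha=\Re\beta=1/2$, so $|a^{2\beta-1}b^{\alpha+1/2}|\asymp N^{1/2}$. By \eqref{lower}, each factor of the product in \eqref{defTheta} is $O(p^{\theta-1})$. There are $O(N^\varepsilon)$ choices of $\kappa$, so \eqref{boundH} gives \eqref{boundTheta}.

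For \eqref{boundP} we claim that each $\mathcal{P}^{(j)}$ is a finite sum of products $g_1g_2$ of the following kind. The factor $g_1$ is meromorphic near $\mathbf{s}_0$ and independent of $a,b,q$. The factor $g_2$ is holomorphic and $O(qN^{\theta-1/2}(qN)^\varepsilon)$ on a ball about $\mathbf{s}_0$ whose radius depends only on $\varepsilon$. We assign to $g_1$ the functions $\zeta$, $L(\cdot,f)$, $G_f^\pm$ and the factor $1/z$ of $\Phi^\pm(z)$, along with any derivatives arising from double poles. The functions $V(1)$, $z\Phi^\pm(z)$, $1/\zeta^{(N)}$ and the integral in \eqref{contH} are holomorphic and uniformly bounded where they occur. So only the powers of $a,b,q$ and the finite Euler products need attention.

In \eqref{P1} these contribute $O(qa^{\theta-1}(qN)^\varepsilon)$. In \eqref{P2} they contribute $O(qa^{-1}(qN)^\varepsilon)$ for $w$ near $\beta$, as each factor at $p\mid N$ in $Z(w)$ is $O(p^\varepsilon)$. Both bounds suffice, since $a\asymp N^{1/2}$.

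In \eqref{P3}, $\Re\tau$ is close to $1/2$, so the factors preceding $\mathcal{H}$ in \eqref{defTheta} are $O(qN^{1/2}(qN)^\varepsilon)$. The factor at $p\mid N$ is
\[
\frac{(1+\kappa(p)p^{1/2-\alpha})(1+\kappa(p)\lambda(p)p^{1/2-\beta}+p^{1-2\beta})}{2p\,(1+\kappa(p)p^{\tau-1/2})(1+\kappa(p)p^{-\tau-1/2})}.
\]
In the denominator only $1+\kappa(p)p^{\tau-1/2}$ can be small. At the simple pole $\tau=1-\alpha$ it cancels against the first factor of the numerator. The double pole $\tau=1-\beta$ occurs only for $\lambda=\sigma_0$, and then the second factor of the numerator is $(1+\kappa(p)p^{1/2-\beta})^2$. This square cancels the small denominator both in the value and in the first $\tau$-derivative. In each case the result is holomorphic and $O(p^{\theta-1+\varepsilon})$, which proves the claim.

We finish as in \cite{BHKM}. Choose a complex line through $\mathbf{s}_0$ that is not contained in the polar set of any $g_1$. In this line choose a small circle about $\mathbf{s}_0$ avoiding those sets. The circle does not depend on $a,b,q$, and \eqref{boundP} holds on it. Since $\mathcal{P}$ is holomorphic, the maximum principle gives \eqref{boundP} at $\mathbf{s}_0$. \qed

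\end{document}
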